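\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\re}{Re}
\newcommand{\up}[2]{#1^{\overline{#2}}}
\newcommand{\dn}[2]{#1^{\underline{#2}}}

\title[Roots of the Fully Packed Loop polynomials]{The roots of the Fully Packed Loop polynomials, and their value at the staircase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number of Fully Packed Loop configurations whose matching is $\pi$ surrounded by $t$ nested arches is a polynomial $A_\pi(t)$. We study three questions on these polynomials that come from the work of Fonseca and Nadeau.

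Numerical data suggested that all their roots have negative real part. We show that this is false: arbitrarily many roots can have arbitrarily large real part. All real roots are conjectured to be integers, also in the presence of a loop weight $\tau$. We disprove this for every real $\tau>1$, and we prove it for hook-shaped matchings when $0<\tau\le1$. For these matchings the threshold is therefore exactly the Fully Packed Loop point. Finally, we prove the conjectured expression of $A_{()^n}(-n)$ as a product of two numbers of vertically symmetric configurations.
\end{abstract}

\maketitle

\section*{Introduction}

A Fully Packed Loop (FPL) configuration pairs its boundary edges according to a noncrossing matching $\pi$. Razumov and Stroganov~\cite{RS} observed, and Cantini and Sportiello~\cite{CS} proved, that the numbers $A_\pi$ of configurations with a given matching form the groundstate of the $O(1)$ Loop model. When $p$ nested arches are drawn around $\pi$, the count becomes a polynomial $A_\pi(p)$. This was predicted by Zuber~\cite{Zuber} and established in~\cite{CKLN,FZJ}. The quantum Knizhnik--Zamolodchikov (qKZ) equation provides a deformation $\psi_\pi(\tau,t)$, with $\psi_\pi(1,t)=A_\pi(t)$.

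Fonseca and Nadeau~\cite{FN} made several conjectures about these polynomials, and Fonseca~\cite{Fon} proved two of them. The following three statements are among those left undecided in~\cite[Sections~2.1 and~6.1]{Fon}.
\begin{enumerate}
\item Every root of $A_\pi(t)$ has negative real part.
\item Every real root of $A_\pi(t)$, and more generally of $\psi_\pi(\tau,t)$, is an integer.
\item For odd $n$, the value $A_{()^n}(-n)$ is, up to sign, a product of two numbers of vertically symmetric FPL configurations.
\end{enumerate}

\medskip

We disprove (1) and prove (3). As noted in~\cite{Fon}, statement (3) is equivalent to the unweighted form of a conjecture of Ishikawa~\cite[Conjecture~4.2]{Ish} on Totally Symmetric Self Complementary Plane Partitions.

Our answer to (2) is only partial. We show that it is false for each real $\tau>1$, and true for $0<\tau\le1$ whenever the Young diagram of $\pi$ is a hook. At $\tau=1$ we also show that nonreal roots accumulate at all negative half-integers. We do not decide (2) at $\tau=1$ for a general matching.

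The evidence for (2) in~\cite{FN} consists of the matchings with at most eight arches, the rectangular diagrams, and the diagrams of~\cite{CK}, which differ from a rectangle by one or two boxes. In these infinite families, the factor that remains once the integer roots are removed has degree at most four. In the family used here its degree is unbounded. At $\tau=1$ our counterexamples count FPL configurations with four sets of nested arches, whose enumeration was studied by Di~Francesco and Zuber~\cite{DFZ}.

\medskip

The article is organized as follows. Section~\ref{sec:defi} recalls the polynomials and the integral formula that computes them. In Section~\ref{sec:conj} we state the conjectures and our results. Section~\ref{sec:formula} derives a closed formula for a three-parameter family of matchings. We use it in Section~\ref{sec:complex} for the complex roots and in Section~\ref{sec:real} for the real ones. Section~\ref{sec:g} proves (3), and does not depend on the three sections before it.

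\section{Definitions}\label{sec:defi}

\subsection{Matchings}
A \emph{matching} of size $|\pi|=n$ is a set of $n$ noncrossing arches on the points $1,\dots,2n$. We write it as a parenthesis word, or as the increasing sequence $a(\pi)$ of the positions of its opening parentheses, called \emph{openers}. The Young diagram $Y(\pi)$ has rows of lengths $a_i(\pi)-i$. The mirror image $\pi^*$ has the transposed diagram. The notation $(\pi)_p$ stands for $\pi$ inside $p$ nested arches, $()_p$ for $p$ nested arches, and $()^p$ for $p$ consecutive small arches. The diagram of $()^n$ is the staircase.

For $1\le p<n$, let $m_p(\pi)$ be half the number of arches with exactly one endpoint in $\{p+1,\dots,2n-p\}$. For other $p$ we set $m_p(\pi)=0$.

\subsection{Fully Packed Loops and nested arches}
An FPL configuration of size $n$ is a subgraph of the $n\times n$ grid in which each vertex has degree two and every second external edge is used. Its paths join the $2n$ external edges in a matching, and $A_\pi$ counts the configurations with matching $\pi$. We write $A^V_{2m+1}$ for the number of vertically symmetric configurations of size $2m+1$. For $m=0,1,2,3$ it equals $1,1,3,26$.

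Let $\psi_\pi(\tau)$ be the homogeneous limit of the polynomial solution of the qKZ equation, where $\tau=-q-q^{-1}$ and $\psi_{()_n}=1$. There is a polynomial $\psi_\pi(\tau,t)$ with $\psi_\pi(\tau,p)=\psi_{(\pi)_p}(\tau)$ for all integers $p\geq0$, see~\cite{FZJ,FN}. It satisfies
\begin{equation}\label{eq:sym}
\psi_{\pi^*}(\tau,t)=\psi_\pi(\tau,t),\qquad \psi_{(\pi)_p}(\tau,t)=\psi_\pi(\tau,t+p).
\end{equation}
By~\cite{CS}, the polynomial $A_\pi(t):=\psi_\pi(1,t)$ takes the value $A_{(\pi)_p}$ at $t=p$. Following~\cite{Fon}, we put $g_\pi=A_\pi(-|\pi|)$.

\subsection{The integral formula}
We write $\CT$ for the constant term, power series being expanded around $u_i=0$, and $\Delta(u)=\prod_{i<j}(u_j-u_i)$. For a weakly increasing sequence $a=(a_1,\dots,a_n)$ with entries in $\{1,\dots,2n-1\}$, set
\[
\phi_a=\CT\ \Delta(u)\prod_i u_i^{1-a_i}\prod_{i<j}(1+\tau u_j+u_iu_j).
\]
Let $[s]=(q^s-q^{-s})/(q-q^{-1})$, with $q$ generic. Di~Francesco and Zinn-Justin \cite[Section~3 and Appendix~A]{DFZJ} proved that
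\begin{equation}\label{eq:C}
\phi_a=\sum_{|\rho|=n}C_{a,\rho}\,\psi_\rho(\tau),\qquad
C_{a,\rho}=\prod_{(l,r)\in\rho}\Big[\#\{i:l\le a_i<r\}-\frac{r-l-1}{2}\Big].
\end{equation}
Here $(l,r)$ runs over the arches of $\rho$, with $l<r$. The product is the solution of the recursion that removes one small arch at a time, which is also described in~\cite{FZJ} and~\cite[Appendix~A]{Fon}.

An induction from the innermost arches outwards gives the following rule:
\begin{equation}\label{eq:support}
C_{a,\rho}\ne0\quad\Longrightarrow\quad
\#\{i:l\le a_i<r\}\ \geq\ \frac{r-l+1}{2}\quad\text{for all }(l,r)\in\rho .
\end{equation}
Apply it to the maximal arches among those opening at or after a given point. It follows that $C_{a,\rho}\neq0$ forces $a_i(\rho)\le a_i$ for all $i$.

If $a$ begins with $1,2,\dots,p$, the first $p$ variables can be eliminated by setting them to zero one after the other. This lowers the other $a_i$ by $p$, and multiplies the integrand by $\prod_i(1+\tau u_i)^p$.

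Finally, $\up{x}{i}=x(x+1)\cdots(x+i-1)$ and $\dn{x}{i}=x(x-1)\cdots(x-i+1)$.

\section{Conjectures and results}\label{sec:conj}

\subsection{Complex roots}
In~\cite[Section~6.1]{Fon}, Fonseca reports numerical evidence that all roots of $A_\pi(t)$ lie in the open left half-plane. This would imply that the coefficients of $A_\pi(t)$ are positive, which is Conjecture~3.12 of~\cite{FN}. The positivity cannot be obtained in this way.

\begin{thm}\label{thm:complex}
For every $J\geq 1$ there are an integer $k$ and a constant $\delta>0$ with the following property. For all large $b$, the polynomial $A_\pi(t)$ of the matching $\pi=()_b()_k()$ has at least $J$ roots with $\re t\geq\delta b$. For $J=2$ one can take $k=6$.
\end{thm}

\subsection{Real roots}
The case $\tau=1$ of the next statement is Conjecture~3.5 of~\cite{FN}. Its extension to general $\tau$ is proposed in~\cite[Section~2.1]{Fon}. We read it for a fixed real number $\tau\neq0$.

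\begin{conj}\label{conj:real}
The real roots of $t\mapsto\psi_\pi(\tau,t)$ are negative integers, and $-p$ has multiplicity $m_p(\pi)$.
\end{conj}

\begin{thm}\label{thm:real}
Let $\tau\ne0$ be real.
\begin{enumerate}
\item If $|\tau|\le1$, Conjecture~\ref{conj:real} holds for every matching whose Young diagram is a hook.
\item If $|\tau|>1$, it fails. Given $J$, for all large $k$ the polynomial of the hook-shaped matching $()()_k()$ has at least two roots in each of the open intervals $(-p-1,-p)$, $1\le p\le J$.
\item For each integer $j\neq0$, the polynomial $A_{()()_k()}(t)$ has a root of the form
\[
t=-\frac12+\frac{\pi \mathrm{i}j+o(1)}{\log k}\qquad(k\to\infty).
\]
\end{enumerate}
\end{thm}

By~\eqref{eq:sym} and part (3), every negative half-integer is a limit of nonreal roots of the polynomials $A_\pi(t)$. So at $\tau=1$ the conjecture cannot come from a root-free neighbourhood of $\mathbb{R}\setminus\mathbb{Z}$.

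\subsection{The value at the staircase}
The following formula belongs to Conjecture~3.11 of~\cite{FN}. The case left open in~\cite[Section~6.1]{Fon} is that of odd $n$. Our proof treats both parities together.

\begin{thm}\label{thm:g}
For all $n\geq1$,
\[
g_{()^n}=(-1)^{\binom n2}\times
\begin{cases}
\big(A^V_{n+1}\big)^2&\text{if $n$ is even},\\[2pt]
A^V_{n}A^V_{n+2}&\text{if $n$ is odd}.
\end{cases}
\]
\end{thm}

\section{A rectangle with one long row}\label{sec:formula}

For $b\geq1$ and $k,e\geq0$, consider the matching
\[
\pi_{b,k,e}=\big(()_b()_k\big)_e\,().
\]
It has size $n=b+k+e+1$. Its diagram consists of one row of length $b+k+e$ and $k$ rows of length $b$.

\begin{prop}\label{prop:formula}
There is a positive rational number $\kappa$, depending only on $b,k,e$, such that
\[
\psi_{\pi_{b,k,e}}(\tau,t)=\kappa\,\tau^{k(b-1)+b+e}\;\up{(t+1)}{b+e}\;
\prod_{j=1}^k\up{(t+e+j+2)}{b-1}\;\cdot\;Q_{b,k,e}(t),
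\]
where
\begin{multline}\label{eq:Q}
Q_{b,k,e}(t)=\sum_{0\le i\le r\le k}
\frac{\tau^{2r}\;\dn{t}{i}\;\up{(t+e+2)}{r}}{i!\,(r-i)!\;\up{(e+1)}{i}\,(e+i+r+1)}\\
\times\frac{\dn{k}{r}}{\dn{(b+k-1)}{r}}\cdot\frac{\up{(k+e+2)}{i}}{\up{(b+k+e+1)}{i}} .
\end{multline}
\end{prop}

For instance, $b=k=1$ and $e=0$ give $\tau(t+1)\big(1+\tau^2(t+2)(2t+3)/6\big)$ for the matching $()()()$, in agreement with~\cite{FZJ}.

\begin{proof}
It is enough to treat $t=p$, a nonnegative integer, and generic $q$. Put $X=p+e+b$, $\beta=X+b+k$ and $\gamma=\beta+k+e+1$. Consider the sequence
\[
a=(1,2,\dots,X,\underbrace{\beta,\dots,\beta}_{k},\gamma),
\]
which has length $n+p$.

\emph{Step 1: $\phi_a$ involves a single component.}
Suppose that $C_{a,\rho}\ne0$. Since $a_i(\rho)\le a_i$, the points $1,\dots,X$ are openers of $\rho$, at most one opener exceeds $\beta$, and none exceeds $\gamma$. By~\eqref{eq:support}, a small arch can only open at an entry of $a$. Hence in each of the intervals $(X,\beta]$ and $(\beta,\gamma]$ the openers form a final segment.

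If no opener exceeded $\beta$, then $(\beta-k,\beta+k+1)$ would be an arch covering only $k$ entries of $a$, contrary to~\eqref{eq:support}. So the last $k+1$ openers are $\beta-k+1,\dots,\beta$ and $\gamma$, which means that $\rho=(\pi_{b,k,e})_p$. In~\eqref{eq:C}, the $k$ arches opening at $\beta,\beta-1,\dots,\beta-k+1$ contribute $[k],[k-1],\dots,[1]$, and every other arch contributes $1$. Therefore
\[
\phi_a=[k]!\ \psi_{\pi_{b,k,e}}(\tau,p).
\]

\emph{Step 2: antisymmetrization.}
Eliminate the first $X$ variables, and call the others $u_1,\dots,u_k,v$. The integrand is the product of $\prod_{i<j\le k}(1+\tau u_j+u_iu_j)$ and of a function antisymmetric in $u_1,\dots,u_k$. We may thus replace the first factor by its antisymmetrization, which is
\[
\frac{[k]!}{k!}\prod_{i<j}(u_i-u_j).
\]
Indeed, the antisymmetrization of $\prod_{i<j}(qw_i-q^{-1}w_j)$ is $\frac{[k]!}{k!}\prod_{i<j}(w_i-w_j)$ by \cite[Lemma~A.1]{Fon}, and it suffices to substitute $w_i=(1-q^{-1}u_i)/(1-qu_i)$. The factor $[k]!$ cancels against the one in Step~1.

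Next, with $\mathsf e_j$ the elementary symmetric polynomials, expand
\[
\prod_{j=1}^k(1+\tau v+u_jv)=\sum_{0\le i\le r\le k}\binom ri\tau^{r-i}\,v^{k-i}\,\mathsf e_{k-r}(u).
\]
In the variables $z_j=1/u_j$ we have
\[
\mathsf e_{k-r}(u)\prod_{j}u_j^{1-b-k}\prod_{j<l}(u_j-u_l)
=\mathsf e_r(z)\,\Delta(z)\prod_j z_j^{b-1}
=\det\big(z_j^{\mu_l+l-1}\big)_{1\le j,l\le k},
\]
where $\mu_1=\dots=\mu_{k-r}=b-1$ and $\mu_{k-r+1}=\dots=\mu_k=b$. By antisymmetry, the $k!$ terms of this determinant contribute equally. Set $\mu_{k+1}=b+e+i$. We obtain
\[
\psi_{\pi_{b,k,e}}(\tau,p)=\sum_{0\le i\le r\le k}\binom ri\,\tau^{r-i+|\mu|}\,
\det\binom{X}{\mu_j+j-l}_{1\le j,l\le k+1},
\]
and $r-i+|\mu|=k(b-1)+b+e+2r$.

\emph{Step 3: the determinants.}
View $\mu$ as a Young diagram, with longest row $\mu_{k+1}$. By the dual Jacobi--Trudi identity and the hook content formula~\cite[I.3]{Mac}, the determinant equals $H_\mu^{-1}\prod(X+x-y)$. The product is over the boxes of $\mu$, with $x$ the row and $y$ the column, and $H_\mu$ is the product of the hook lengths.

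The first row gives $\up{(p+1)}{b+e}\,\dn{p}{i}$. The $k\times(b-1)$ rectangle under it gives $\prod_{j}\up{(p+e+j+2)}{b-1}$. The $r$ remaining boxes give $\up{(p+e+2)}{r}$.

Moreover $H_\mu^{-1}=\Delta(\ell)/\prod_j\ell_j!$, where $\ell_j=\mu_j+j-1$. These numbers are $b+e+i+k$ together with $b-1,\dots,b+k-1$, from which $b+k-1-r$ is omitted. Up to a positive factor independent of $i$ and $r$, we find that $H_\mu^{-1}$ equals
\[
\frac{(b+k-1-r)!}{r!\,(k-r)!}\cdot\frac{(e+i+k+1)!}{(e+i)!\,(e+i+r+1)\,(b+e+i+k)!}.
\]
Collecting the factors gives~\eqref{eq:Q}.
\end{proof}

\section{Roots in the right half-plane}\label{sec:complex}

In this section we prove Theorem~\ref{thm:complex}, so $\tau=1$ and $e=0$. Fix $k$ and let $b\to\infty$. By~\eqref{eq:Q}, the polynomial $Q_{b,k,0}(bs)$ converges coefficientwise to
\[
P_k(s)=\sum_{0\le i\le r\le k}\frac{\dn{k}{r}\;\up{(k+2)}{i}}{i!^2\,(r-i)!}\,\frac{s^{i+r}}{i+r+1}.
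\]
By Hurwitz's theorem, it is enough to find $k$ such that $P_k$ has $J$ roots with positive real part.

\subsection{The case $k=6$}
We have $P_6(s)=1+3s+21s^2+65s^3+\cdots$. Write $P_6(s)=\prod_j(1+x_js)$. Newton's identities give
\[
\sum_jx_j=3,\qquad \sum_jx_j^3=3^3-3\cdot3\cdot21+3\cdot65=33.
\]
Suppose that no root has positive real part. Then $\re x_j\geq0$ for all $j$, and so $\re(x_j^3)\le(\re x_j)^3$. This would give $33\le\sum_j(\re x_j)^3\le3^3$, which is absurd. Hence $P_6$ has a root with positive real part. This root is not real, because the coefficients of $P_6$ are positive, so its conjugate is a second one.

\subsection{Many roots}
For $i\le r\le k$ we have $\dn kr\le k^r$ and $\up{(k+2)}{i}\le(3k)^i$. By dominated convergence, as $k\to\infty$,
\[
\sigma P_k(\sigma/k)\ \longrightarrow\ 
\sum_{i,d\geq0}\frac{\sigma^{2i+d+1}}{i!^2\,d!\,(2i+d+1)}
=\int_0^\sigma \mathrm e^{y}I_0(2y)\,dy=:G(\sigma)
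\]
uniformly on compact sets, where $I_0$ is the modified Bessel function. Using Hurwitz's theorem once more, Theorem~\ref{thm:complex} reduces to the next lemma.

\begin{lemma}
The function $G$ has infinitely many zeros with positive real part.
\end{lemma}

\begin{proof}
Let $Y\to+\infty$ through the multiples of $2\pi/3$. Put $\sigma=\mathrm iY+\frac16\log Y+z$, with $z$ in a compact set. Weber's integral~\cite[\S13.42]{Wat} gives
\[
G(\mathrm iY)=\mathrm i\int_0^Y\mathrm e^{\mathrm iv}J_0(2v)\,dv\ \longrightarrow\ \frac{\mathrm i}{\sqrt3}.
\]
On the segment from $\mathrm iY$ to $\sigma$, write $y=\mathrm iY+\eta$. For large $Y$ we have $\re\eta\geq0$ and $\eta=O(\log Y)$. The asymptotic expansion of $I_0$~\cite[\S7.23]{Wat} then yields
\[
\mathrm e^yI_0(2y)=\frac{1}{\sqrt{4\pi\mathrm iY}}
\Big(\mathrm e^{3\eta}\big(1+O(Y^{-1}\log Y)\big)+O(1)\Big).
\]
Integrating along the segment, we get
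\[
G(\sigma)\ \longrightarrow\ \frac{\mathrm i}{\sqrt3}+\frac{\mathrm e^{3z}}{3\sqrt{4\pi\mathrm i}},
\]
uniformly in $z$. The limit is a nonconstant function which has zeros. So for each large $Y$, the function $G$ vanishes within a bounded distance of $\mathrm iY+\frac16\log Y$.
\end{proof}

\section{Real roots and the threshold}\label{sec:real}

We now prove Theorem~\ref{thm:real}. Up to mirror symmetry and outer nested arches, every hook-shaped matching is of the form $\pi_{1,k,e}$. Conjecture~\ref{conj:real} is compatible with these two operations by~\eqref{eq:sym}. Counting arches shows that $m_p(\pi_{1,k,e})=1$ for $1\le p\le e+1$, and that the other $m_p$ vanish. These are exactly the roots of the prefactor $\up{(t+1)}{e+1}$ in Proposition~\ref{prop:formula}. The question is therefore whether $Q:=Q_{1,k,e}$ has real roots.

\subsection{Two identities}
Put $c=e+1$ and $x=t+c$. When $b=1$, the two fractions on the second line of~\eqref{eq:Q} are equal to $1$.

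\begin{lemma}\label{lem:two}
We have $Q(t)=\sum_{r=0}^k\tau^{2r}q_r(t)$, where
\begin{equation}\label{eq:qr}
q_r(t)=\frac{\up{(x+1)}{r}}{r!}\sum_{i=0}^r\binom ri\frac{\up xi}{\up ci}
\int_0^1\xi^{c-1+r+i}(1-\xi)^{r-i}\,d\xi .
\end{equation}
Moreover,
\begin{equation}\label{eq:diff}
x\,Q(t)-t\,Q(t-1)=\sum_{r=0}^k\tau^{2r}\,\frac{\big(\up xr\big)^2}{r!\;\up cr}.
\end{equation}
\end{lemma}

\begin{proof}
Pfaff's transformation of a terminating ${}_2F_1$ reads
\begin{equation}\label{eq:pfaff}
\sum_i\binom ri\frac{\dn ti}{\up ci}\,\xi^i=\sum_i\binom ri\frac{\up xi}{\up ci}\,\xi^i(1-\xi)^{r-i}.
\end{equation}
Writing $1/(c+i+r)=\int_0^1\xi^{c-1+i+r}d\xi$ in~\eqref{eq:Q} gives~\eqref{eq:qr}.

For the second identity, observe that
\[
x\cdot\dn ti\,\up{(x+1)}{r}-t\cdot\dn{(t-1)}{i}\,\up xr
=\dn ti\,\up xr\big((x+r)-(t-i)\big)=(c+i+r)\,\dn ti\,\up xr .
\]
The factor $c+i+r$ cancels the denominator in~\eqref{eq:Q}. The sum over $i$ that remains is~\eqref{eq:pfaff} at $\xi=1$, which equals $\up xr/\up cr$.
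\end{proof}

Two consequences hold for every real $\tau$.
\begin{itemize}
\item[(a)] If $x\geq0$, then $Q(t)>0$. Indeed $q_0=1/c$, and all terms of~\eqref{eq:qr} are nonnegative.
\item[(b)] If $x\le0$ and $Q(t)>0$, then $Q(t-1)>0$. Indeed $t<0$, and~\eqref{eq:diff} gives $|t|\,Q(t-1)\geq1+|x|\,Q(t)$.
\end{itemize}

\subsection{The case $|\tau|\le1$}
By (a) and (b), we only have to show that $Q(t)>0$ when $x=-\alpha$ with $0\le\alpha\le1$. In this range the terms of~\eqref{eq:qr} with $i=0$ are nonnegative. For $1\le i\le r$ we have
\[
0\le\up{(x+1)}{r}\le(1-\alpha)\,r!,\qquad
\big|\up xi\big|\le\alpha\,(i-1)!,\qquad
\up ci\geq c\cdot i! ,
\]
and therefore
\[
\Big|\frac{\up{(x+1)}{r}}{r!}\cdot\frac{\up xi}{\up ci}\Big|\le\frac{\alpha(1-\alpha)}{c\,i}\le\frac1{4c\,i}.
\]
We now use $\tau^{2r}\le1$ and $\xi^{c-1}\le1$, and extend the sum to all $r$:
\[
Q(t)\geq\frac1c-\frac1{4c}\int_0^1\sum_{i\geq1}\frac{\xi^{2i}}{i}\sum_{r\geq i}\binom ri\big(\xi(1-\xi)\big)^{r-i}\,d\xi .
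\]
Let $D=1-\xi+\xi^2$, so that $\frac34\le D\le1$. The sum over $r$ equals $D^{-i-1}$. The integrand is thus
\[
\frac1D\log\frac{D}{1-\xi}\ \le\ \frac43\log\frac1{1-\xi},
\]
and its integral is at most $\frac43$. Hence $Q(t)\geq\frac2{3c}>0$, which proves part (1).

\subsection{Long hooks}
For parts (2) and (3) we take $e=0$, so that $c=1$ and $x=t+1$.

\begin{lemma}\label{lem:asym}
As $r\to\infty$, uniformly for $t$ in compact subsets of $\mathbb C$,
\[
q_r(t)=\frac{r^{2t}}{\Gamma(t+1)\Gamma(t+2)}+O\big(r^{2\re t-1}\big).
\]
\end{lemma}

\begin{proof}
Evaluating the beta integrals in~\eqref{eq:qr} gives
\[
q_r(t)=\frac{\up{(t+2)}{r}}{(r+1)!}\sum_{i=0}^r w_i\,\frac{\up{(t+1)}{i}}{i!},
\qquad w_i=\binom{r+i}{i}\Big/\binom{2r+1}{r}.
\]
The $w_i$ add up to $1$. Since $w_{i-1}/w_i=i/(r+i)\le\frac12$, we have $w_{r-j}\le2^{-j}$. The terms with $i<r/2$ are therefore exponentially small. For $i=r-j\geq r/2$, Stirling's formula gives
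\[
\frac{\up{(t+1)}{i}}{i!}=\frac{r^t}{\Gamma(t+1)}+O\big((j+1)\,r^{\re t-1}\big).
\]
So the sum equals $r^t/\Gamma(t+1)+O(r^{\re t-1})$. The factor in front of it equals $r^t/\Gamma(t+2)+O(r^{\re t-1})$.
\end{proof}

Let $|\tau|>1$. By (a) and (b), $Q$ is positive at all negative integers, whatever the value of $k$. At $t=-p-\frac12$ with $p\geq1$, we have $\Gamma(t+1)\Gamma(t+2)=(t+1)\Gamma(t+1)^2<0$. Lemma~\ref{lem:asym} then shows that $\tau^{2r}q_r(t)\to-\infty$, so $Q(t)\to-\infty$ as $k\to\infty$. Thus for large $k$, the polynomial $Q$ changes sign in each half of the interval $(-p-1,-p)$. This proves part (2).

Let $\tau=1$, and put $t=-\frac12+\frac{z}{2\log k}$ with $z$ in a compact set. The error terms in Lemma~\ref{lem:asym} have a bounded sum, and
\[
\sum_{r=1}^kr^{2t}=\frac{\mathrm e^z-1}{z}\,\log k+O(1).
\]
Hence $Q(t)/\log k$ converges uniformly to $\frac2\pi(\mathrm e^z-1)/z$. This function vanishes at $z=2\pi\mathrm ij$ for $j\neq0$, and part (3) follows from Hurwitz's theorem.\qed

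\section{The value of $g_{()^n}$}\label{sec:g}

In this section we prove Theorem~\ref{thm:g}, so $\tau=1$. We first turn $g_{()^n}$ into a Pfaffian whose entries do not depend on $n$. We then evaluate it by means of Pad\'e approximants. Set
\[
\omega(u)=\frac{1+u}{u^2}=z(z+1),\qquad z=1/u .
\]

\subsection{An integral formula}
For $a=(1,3,\dots,2n-1)$, rule~\eqref{eq:support} excludes every arch with an even opener. So $\phi_a=\psi_{()^n}$. Since the coefficients $C_{a,\rho}$ do not change when nested arches are added, we get
\[
A_{()^n}(t)=\CT\ \Delta(u)\prod_i(1+u_i)^t\,u_i^{2-2i}\prod_{i<j}(1+u_j+u_iu_j).
\]
We use an identity conjectured in~\cite{DFZJ} and proved by Zeilberger~\cite{Zei}, see also~\cite{FZJ2}. It says that, for every symmetric power series $F$,
\[
\CT\ F\,\Delta(u)\prod_iu_i^{2-2i}\prod_{i<j}(1+u_j+u_iu_j)
=\CT\ \frac{F\,\Delta(u)\prod_i\omega(u_i)^{i-1}}{\prod_{i\le j}(1-u_iu_j)} .
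\]

\begin{lemma}\label{lem:dual}
We have
\[
(-1)^{\binom n2}g_{()^n}=\CT\ \prod_{i=1}^n\omega(u_i)^{i-1}\prod_{i<j}\frac{u_j-u_i}{1-u_iu_j}.
\]
\end{lemma}

\begin{proof}
For $0\le i<n$ and $r\geq0$, define
\[
W_{i,r}=\CT\ u^r(1+u)^{-n}\omega^i,\qquad V_{i,r}=\CT\ u^r\omega^i .
\]
Both vanish for $r>2i$ and are equal to $1$ for $r=2i$. So we may regard $W$ and $V$ as matrices of rank $n$ with columns $0,\dots,2n-1$. For a partition $\nu$ inside the $n\times n$ square, let $W_\nu$ and $V_\nu$ be the maximal minors on the columns $\nu_j+n-j$, taken in increasing order.

Littlewood's identities~\cite[I.5]{Mac} expand $\prod_{i\le j}(1-u_iu_j)^{-1}$ as the sum of the Schur functions with even rows, and $\prod_{i<j}(1-u_iu_j)^{-1}$ as the sum of those with even columns. Thus $g_{()^n}$ is the sum of the $W_\nu$ over $\nu$ with even rows. The right-hand side of the lemma is the sum of the $V_{\nu'}$ over the same $\nu$, where $\nu'$ is the transpose.

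Now $(1+u)^{-n}=z^{2n}\omega^{-n}$. Expanding around $z=\infty$, we find
\[
\sum_{r=0}^{2n-1}W_{i,r}V_{j,2n-1-r}=[z^{-1}]\,\omega^{i+j-n}=0,
\]
because a power of $\omega$ is either a polynomial in $z$ or $O(z^{-2})$. So the row space of $W$ is the orthogonal complement of the row space of $V$ with its columns reversed. Complementary minors of two such matrices are proportional, with the usual alternating sign. By~\cite[I.(1.7)]{Mac}, this means that $W_\nu=\lambda\,(-1)^{|\nu|}V_{\nu'}$ for a constant $\lambda$.

When $\nu$ is the staircase $(n-1,\dots,1,0)$, both minors are equal to $1$. Hence $\lambda=(-1)^{\binom n2}$. A partition with even rows has even size, and the lemma follows.
\end{proof}

\subsection{A Pfaffian}
For $i,j\geq0$, put
\[
M_{i,j}=\CT\ \frac{v-u}{1-uv}\,\omega(u)^i\omega(v)^j .
\]
For an even number of variables, Schur's identity states that $\prod_{i<j}\frac{u_j-u_i}{1-u_iu_j}$ is the Pfaffian of its factors. If $n$ is odd, we first set $u_1=0$ in Lemma~\ref{lem:dual}. This multiplies the kernel $\frac{v-u}{1-uv}$ by $uv$, which amounts to subtracting $v-u$ from it. The entries with $i,j\geq1$ are unchanged, because $\CT\,\omega^i=0$ for $i\geq1$. Therefore
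\begin{equation}\label{eq:pf}
(-1)^{\binom n2}g_{()^n}=
\begin{cases}
\Pf(M_{i,j})_{0\le i,j\le 2m-1}&\text{if }n=2m,\\
\Pf(M_{i,j})_{1\le i,j\le 2m}&\text{if }n=2m+1.
\end{cases}
\end{equation}

\begin{lemma}
The generating function $M(x,y)=\sum_{i,j}M_{i,j}x^iy^j$ is
\[
M(x,y)=\frac{y-x}{1-3xy-x^2y-xy^2}.
\]
\end{lemma}

\begin{proof}
Let $F_r(x)=[z^r]\,(1-x\omega)^{-1}$. Then $F_{-1}=0$, $F_0=1$ and $F_{r+1}=x(F_r+F_{r-1})$. Consider the sums over $r\geq0$
\[
S=\sum F_r(x)F_r(y),\qquad S_+=\sum F_r(x)F_{r+1}(y),\qquad S_-=\sum F_{r+1}(x)F_r(y).
\]
We have $M=S_+-S_-$. The recursion gives
\[
S_+=y(S+S_-),\qquad S_-=x(S+S_+),\qquad S=1+xy(2S+S_++S_-).
\]
Solving this system, we obtain $S=(1-xy)/(1-3xy-x^2y-xy^2)$ and $S_+-S_-=(y-x)S/(1-xy)$.
\end{proof}

\subsection{Ternary trees}
We simplify this denominator by a substitution which Gessel and Xin~\cite{GX} used for determinants. Let
\[
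f(x)=\sum_{j\geq1}f_jx^j=x+3x^2+12x^3+\cdots,\qquad f_j=\frac1{2j+1}\binom{3j}{j},
\]
be the series defined by $f=x(1+f)^3$. Its Hankel determinants are known~\cite{ERR,Tamm,GX}:
\begin{equation}\label{eq:hankel}
D_m:=\det(f_{i+j+1})_{0\le i,j<m}=A^V_{2m+1}.
\end{equation}

The identity
\[
\beta(1+\alpha)^3-\alpha(1+\beta)^3=(\beta-\alpha)(1-3\alpha\beta-\alpha^2\beta-\alpha\beta^2),
\]
applied to $\alpha=f(x)$ and $\beta=f(y)$, shows that
\[
K(x,y):=\big(1+f(x)\big)^3\big(1+f(y)\big)^3M\big(f(x),f(y)\big)=\frac{\big(f(y)-f(x)\big)^2}{y-x}.
\]
Pfaffians of kernels of this type are known to factor, see~\cite{IOTZ}. We give a direct argument which also covers the odd case.

Let $K_{i,j}$ be the coefficients of $K$, and put $p_m=\Pf(K_{i,j})_{0\le i,j<2m}$. For a power series $h$, let $p_m(h)$ be the Pfaffian of $(K_{i,j})_{0\le i,j\le2m}$ bordered by the last column $(h_0,\dots,h_{2m})$ and the opposite last row.

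The map $h\mapsto(1+f)^3\,h(f)$ acts on coefficients by a unitriangular matrix. It therefore preserves these Pfaffians, and it sends $1$ to $f/x$. The second Pfaffian in~\eqref{eq:pf} is that of $(M_{i,j})_{0\le i,j\le 2m}$ bordered by the series $1$. Hence
\begin{equation}\label{eq:gp}
(-1)^{\binom n2}g_{()^n}=
\begin{cases}
p_m&\text{if }n=2m,\\
p_m(f/x)&\text{if }n=2m+1.
\end{cases}
\end{equation}

\subsection{End of the proof}
Since $D_m\neq0$, Cramer's rule provides polynomials $N$ and $B$ of degree at most $m$, with $B(0)=1$, such that
\[
E:=Bf-N=\rho_m\,x^{2m+1}+O(x^{2m+2}),\qquad \rho_m=D_{m+1}/D_m .
\]
Define the linear form $L(h)=[x^{2m}]\,B(x)^2h(x)$, and apply it to $K$ in the variable $x$. We have $B(x)(f(y)-f(x))=B(x)f(y)-N(x)-E(x)$. Expand $1/(y-x)$ in powers of $x$. Then $E(x)$ does not affect the coefficient of $x^{2m}$. Moreover, $[x^{2m}]\,R(x)/(y-x)=R(y)/y^{2m+1}$ for any polynomial $R$ of degree at most $2m$. This gives
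\[
L\big(K(\cdot,y)\big)=[x^{2m}]\,\frac{\big(B(x)f(y)-N(x)\big)^2}{y-x}
=\frac{E(y)^2}{y^{2m+1}}=\rho_m^2\,y^{2m+1}+O(y^{2m+2}).
\]

Now $L(h)$ is $h_{2m}$ plus a linear combination of $h_0,\dots,h_{2m-1}$. Perform the corresponding operation on the row and on the column of index $2m$ in the bordered matrix. The Pfaffian is unchanged. By the last formula, the new row vanishes except for its final entry, which is $L(h)$. We conclude that
\[
p_m(h)=L(h)\,p_m .
\]

Take first $h=\sum_iK_{i,2m+1}x^i$. Then $p_m(h)=p_{m+1}$ and $L(h)=\rho_m^2$. Since $p_0=D_0=1$, induction gives $p_m=D_m^2$.

Take next $h=f/x$. Since $BN$ has degree at most $2m$,
\[
L(f/x)=[x^{2m+1}]\,B^2f=[x^{2m+1}]\,(BN+BE)=\rho_m .
\]
Hence $p_m(f/x)=D_mD_{m+1}$. Together with~\eqref{eq:hankel} and~\eqref{eq:gp}, this proves Theorem~\ref{thm:g}.\qed

\medskip

For example, when $n=5$ the Pfaffian in~\eqref{eq:pf} is $3\cdot28-1\cdot6+0\cdot9=78$, and $A_5^VA_7^V=3\cdot26$.

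\section{Further Questions}

\subsection{The real roots of a general matching}
Theorem~\ref{thm:real} suggests that the right range for Conjecture~\ref{conj:real} is $0<|\tau|\le1$, for all matchings. We have proved this only for hooks. By part (2) of the theorem, a general proof has to use an argument which breaks down as soon as $\tau>1$. For hooks, the hypothesis $|\tau|\le1$ is needed on a single interval of length one, and the sum of squares in~\eqref{eq:diff} does the rest. It would be useful to have a similar sum of squares for other diagrams, starting with $\pi_{b,k,e}$ for $b\geq2$.

\subsection{A root-free sector}
The roots found in Theorem~\ref{thm:complex} have real parts proportional to $|\pi|$, but for each $k$ they go to infinity in nonreal directions. Is there a sector $|\arg t|<\theta$ which contains no root of any of the polynomials $A_\pi(t)$?

\end{document}
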